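\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{restatemain}{Theorem \ref{thm_main}}
\newtheorem*{restatelocal}{Theorem \ref{thm_local}}
\newtheorem*{restatesharp}{Theorem \ref{thm_sharp}}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\tw}{\operatorname{tw}}

\title{There are only two minimal hereditary classes\\ of unbounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complete graphs and the complete bipartite graphs each form a minimal hereditary class of unbounded tree-width. We prove that there are no others. This settles a conjecture of Cocks, who showed that there is no minimal class among graphs of bounded degree, graphs excluding a fixed minor, or the path-star graphs defined by a nested word.

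We deduce that every hereditary class of unbounded tree-width that excludes some $K_{t,t}$ as a subgraph has a constant $c$ with the following property: for every $r$, the class contains a graph of tree-width at least $r$ whose subgraphs on at most $r$ vertices all have tree-width at most $c$. We also show that $c$ must depend on the class, even among classes of arboricity two.
\end{abstract}

\section{Introduction}\label{Sect:Intro}

By the Grid Minor Theorem of Robertson and Seymour \cite{RS}, the planar graphs form the only minimal minor-closed class of unbounded tree-width. We consider the corresponding question for induced subgraphs. A hereditary class of unbounded tree-width is \emph{minimal} if all its proper hereditary subclasses have bounded tree-width.

The first candidates come from the four \emph{$t$-basic obstructions}: $K_t$, $K_{t,t}$, the subdivisions of the $(t\times t)$-wall, and the line graphs of these subdivisions. The complete graphs form a minimal class, as do the complete bipartite graphs (among which we count the edgeless graphs). Subdivided walls and their line graphs account for large tree-width when a minor is excluded, by a theorem of Aboulker, Adler, Kim, Sintiari and Trotignon \cite{AAKST}, and when the degree is bounded, by a theorem of Korhonen \cite{Korhonen}. Cocks \cite{Cocks} showed that another family, the $t$-sails, does the same in the path-star classes defined by nested words. In each of these settings he found that short cycles can be removed while the tree-width stays large, which gave:

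\begin{thm}[Cocks \cite{Cocks}]\label{thm_cocks}
A hereditary class has no minimal subclass if it has bounded degree, excludes a fixed minor, or is a path-star class defined by a nested word.
\end{thm}

Calling a class \emph{sparse} if it has bounded arboricity, he proposed:

\begin{conj}[{Cocks \cite[Conjecture 1.5]{Cocks}}]\label{conj_cocks}
No sparse hereditary class has a minimal subclass.
\end{conj}

The proof of Theorem \ref{thm_cocks} relies on a list of the obstructions to bounded tree-width, and later work shows that no useful list exists in general. Say that a graph $H$ is \emph{unavoidable} in a class $\CCC$ if the $H$-free graphs of $\CCC$ have bounded tree-width. Say that $\CCC$ is \emph{weakly sparse} if, for some $t$, none of its graphs has $K_{t,t}$ as a subgraph; every sparse class is weakly sparse. Developing the layered wheels of Sintiari and Trotignon \cite{ST-wheels} and of Chudnovsky and Trotignon \cite{CT}, Alecu, Bonnet, Bureo Villafana and Trotignon proved:

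\begin{thm}[\cite{ABBT}]\label{thm_essential}
For every $t\ge 1$ there is a weakly sparse hereditary class of unbounded tree-width in which every graph of tree-width at most $t$ is unavoidable.
\end{thm}

So there is no graph, whether a short cycle or anything else, that can be forbidden in every weakly sparse class without bounding the tree-width. The authors of \cite{ABBT} restate Conjecture \ref{conj_cocks} for weakly sparse classes and leave it open. Our main result proves it in that form.

\begin{restatemain}
No weakly sparse hereditary class is minimal. Consequently, the only minimal hereditary classes of unbounded tree-width are the class of complete graphs and the class of complete bipartite graphs.
\end{restatemain}

The picture for clique-width is very different: minimal classes were found by Lozin \cite{Lozin}, and Brignall and Cocks \cite{BC} showed that there are uncountably many. Theorem \ref{thm_main} implies that none of them is weakly sparse (Corollary \ref{cor_cw}). It also completes the classification of the essential families of \cite{ABBT} (Corollary \ref{cor_essential}).

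Bonnet \cite{Bonnet} showed that every weakly sparse hereditary class of unbounded tree-width contains $2$-connected graphs of large tree-width and average degree close to two. From Theorem \ref{thm_main} we obtain a different kind of sparsification, which controls all small subgraphs at once.

\begin{restatelocal}
For every weakly sparse hereditary class $\CCC$ of unbounded tree-width there is a constant $c$ such that, for every $r$, some graph in $\CCC$ has tree-width at least $r$ while all its subgraphs on at most $r$ vertices have tree-width at most $c$.
\end{restatelocal}

By Theorem \ref{thm_essential}, $c$ cannot be an absolute constant. A variant of the construction in \cite{ABBT} shows that it cannot be bounded in terms of arboricity either.

\begin{restatesharp}
For every $n$ there is a hereditary class of arboricity two and unbounded tree-width in which some graph of tree-width at least $n$ is unavoidable.
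\end{restatesharp}

Our proof of Theorem \ref{thm_main} does not identify any obstructions. Suppose that a graph $H$ containing a large subdivided clique lies in a weakly sparse minimal class. We take a much larger graph in the class and try to destroy all its copies of $H$, using the tools of Section \ref{Sect:Tools}. Since $H$ is unavoidable, the attempt fails. In Section \ref{Sect:Minimal} we use this failure to extend $H$ so that a piece of $H$, previously cut off from the branch vertices of the clique by a small separator, is joined to them by a path avoiding that separator. Moreover, the vertices of the separator become highly connected to the clique. We then show that such extensions cannot be repeated indefinitely. Theorems \ref{thm_local} and \ref{thm_sharp} are proved in Section \ref{Sect:Local}.

\section{Preliminaries}\label{Sect:Prelim}

\subsection{Graphs and hereditary classes}

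Graphs are simple, and are finite unless stated otherwise. We write $|G|$ for the number of vertices of $G$. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, and $N_G(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A non-empty set $X$ is \emph{connected} if $G[X]$ is connected, and we identify a component with its vertex set. Two vertex sets \emph{touch} if they intersect or are joined by an edge. A graph is \emph{subcubic} if its maximum degree is at most three.

An \emph{embedding} of $H$ in $G$ is an isomorphism from $H$ to an induced subgraph of $G$. If there is none then $G$ is \emph{$H$-free}, and $\Free(H)$ denotes the class of $H$-free graphs. A class is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. Every proper hereditary subclass of $\CCC$ lies in $\Free(H)$ for some $H\in\CCC$, which gives:

\begin{obs}\label{obs_min}
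A hereditary class $\CCC$ of unbounded tree-width is minimal if and only if every graph in $\CCC$ is unavoidable in $\CCC$.
\end{obs}

Following \cite{Cocks}, we call a hereditary class \emph{$KKW$-free} if, for some $t$, it contains no $t$-basic obstruction.

\subsection{Sparsity}

Fix a linear order on the vertices of $G$. For $r\ge1$ and $v\in V(G)$, let $W_r(v)$ be the set of vertices $u$ for which there is a path from $u$ to $v$, of length at most $r$, whose least vertex is $u$. In particular $v\in W_r(v)$.

Dvo\v{r}\'ak \cite{Dvorak} proved that, for every graph $H$ and integer $t$, the graphs with no induced $K_t$, $K_{t,t}$ or subdivision of $H$ form a class of bounded expansion. Zhu \cite{Zhu} proved that bounded expansion is equivalent to the conclusion of the following theorem. Together these results give:

\begin{thm}[\cite{Dvorak,Zhu}]\label{thm_order}
Let $\CCC$ be a $KKW$-free hereditary class. For every $r\ge1$ there is an integer $a$ such that every $G\in\CCC$ has a linear order with $|W_r(v)|\le a$ for all $v\in V(G)$.
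\end{thm}

\begin{obs}\label{obs_colour}
If $G$ has such an order, then every $X\subseteq V(G)$ spans at most $(a-1)|X|$ edges, and $V(G)$ can be coloured with colours $1,\dots,a$ so that $u$ and $v$ have different colours whenever $u\in W_r(v)\setminus\{v\}$.
\end{obs}
\begin{proof}
The set $W_r(v)\setminus\{v\}$ has at most $a-1$ vertices, all preceding $v$, and it includes every earlier neighbour of $v$. Count each edge at its later end, and colour the vertices greedily in increasing order.
\end{proof}

\subsection{Tree-width and havens}

We denote the tree-width of $G$ by $\tw(G)$. It does not increase on taking minors, it drops by at most one on deleting a vertex, and $\tw(K_n)=n-1$. We need the Grid Minor Theorem only in the following form.

\begin{thm}[\cite{RS}]\label{thm_grid}
For every $w$ there is an integer $g\ge2$ such that every graph of tree-width at least $g-1$ has a subcubic subgraph of tree-width at least $w$.
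\end{thm}

The next result is due to Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl. Their theorem provides a strong $m$-block, of which we keep just one path for each pair of vertices.

\begin{thm}[{\cite{AACHS}; see also \cite[Theorem 5.8]{Cocks}}]\label{thm_block}
For every $m$, every $KKW$-free hereditary class of unbounded tree-width contains a graph that has a subdivision of $K_m$ as a subgraph.
\end{thm}

A \emph{haven of order $\theta$} in $G$ is a function $\beta$ that assigns a component $\beta(S)$ of $G-S$ to every $S\subseteq V(G)$ with $|S|<\theta$, in such a way that any two of the assigned components touch. We will often use two immediate consequences: if $S\subseteq S'$ then $\beta(S')\subseteq\beta(S)$, and a connected set that avoids $S$ and meets $\beta(S)$ is contained in $\beta(S)$.

\begin{thm}[Seymour and Thomas \cite{ST-havens}]\label{thm_haven}
A graph $G$ has a haven of order $\theta\ge1$ if and only if $\tw(G)\ge\theta-1$.
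\end{thm}

\subsection{Clique-width}

Our only statement about clique-width follows from this equivalence.

\begin{thm}[Courcelle and Olariu \cite{CO}; Gurski and Wanke \cite{GW}]\label{thm_cw}
A weakly sparse class has bounded clique-width if and only if it has bounded tree-width.
\end{thm}

\section{Peripheral sets and movable components}\label{Sect:Tools}

The two lemmas in this section hold for all graphs. The first simplifies many parts of a graph at once while keeping the tree-width large. The second will tell us which parts to simplify.

\subsection{Disjoint peripheral sets can be made subcubic}

\begin{defn}
Let $\beta$ be a haven of order greater than $p$ in $G$. A set $R\subseteq V(G)$ is \emph{$p$-peripheral} if $R\cap\beta(S)=\emptyset$ for some $S\subseteq V(G)$ with $|S|\le p$.
\end{defn}

Korhonen \cite{Korhonen} sparsifies a graph of bounded degree by contracting disjoint small balls, passing to a subcubic subgraph and undoing the contractions. We apply his method to peripheral sets, which may be arbitrarily large.

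\begin{lemma}\label{lem_thin}
For all $p,w\ge1$ there is an integer $\theta(p,w)>p$ with the following property. Let $G$ have a haven $\beta$ of order $\theta(p,w)$, and let $R_1,\dots,R_n$ be pairwise disjoint $p$-peripheral sets. Then $G$ has an induced subgraph $G'$ with $\tw(G')\ge w$ such that $G[R_i\cap V(G')]$ is subcubic for every $i$.
\end{lemma}
\begin{proof}
Take $g$ from Theorem \ref{thm_grid} and put $\theta(p,w)=pg$. Partition $V(G)$ into the components of the graphs $G[R_i]$ and single vertices lying in no $R_i$. Each part $P$ is connected and $p$-peripheral; fix a set $S_P$ witnessing the latter. Let $G^*$ be obtained by contracting each part to a vertex.

For a set $I$ of fewer than $g$ parts, let $S_I=\bigcup_{P\in I}S_P$. Then $|S_I|<pg$, and $\beta(S_I)$ is disjoint from every part in $I$. The parts meeting $\beta(S_I)$ therefore lie in a single component of $G^*-I$, which we call $\beta^*(I)$. Any two sets $\beta(S_I)$ touch in $G$, so any two sets $\beta^*(I)$ touch in $G^*$. Thus $\beta^*$ is a haven of order $g$. By Theorems \ref{thm_haven} and \ref{thm_grid}, $G^*$ has a subcubic subgraph $J$ with $\tw(J)\ge w$.

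For each edge of $J$ choose an edge of $G$ between the corresponding parts, and call its ends \emph{terminals}. Each part $P\in V(J)$ has at most three terminals. Let $P'$ be a minimal connected subset of $P$ containing them, and let $G'$ be induced by the union of these sets. Then $J$ is a minor of $G'$, so $\tw(G')\ge w$.

If some vertex had four neighbours in $G[P']$, the four edges to them would extend to a spanning tree of $G[P']$ with at least four leaves. One of these leaves is not a terminal, and deleting it contradicts the choice of $P'$. Hence each $G[P']$ is subcubic. Distinct parts inside $R_i$ do not touch, so $G[R_i\cap V(G')]$ is subcubic as well.
\end{proof}

\subsection{Every embedding splits into a peripheral part and movable components}

\begin{defn}
Let $H$ be a graph and let $\beta$ be a haven of order greater than $k$ in $G$. Let $Y\subseteq V(H)$ and $\phi:Y\to V(G)$. A component $\Gamma$ of $H-Y$ is \emph{$k$-movable over $\phi$} if, for every $S\subseteq V(G)$ with $|S|\le k$, there is an embedding $\psi$ of $H$ in $G$ that extends $\phi$ and satisfies $\psi(\Gamma)\subseteq\beta(S)$.
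\end{defn}

\begin{lemma}\label{lem_move}
For all $a,h,k\ge1$ there is an integer $p=p(a,h,k)\ge k$ with the following property. Let $|H|=h$, let $G$ have a haven $\beta$ of order greater than $p$, and let $S_0$ be a set of at most $a$ vertices of $G$. Then there is a set $S^*$ of at most $p$ vertices of $G$ such that every embedding $\psi$ of $H$ in $G$ has a set $Y\subseteq V(H)$ satisfying:
\begin{enumerate}[(i)]
\item $\psi^{-1}(S_0)\subseteq Y\subseteq\psi^{-1}(S^*)$, and
\item every component $\Gamma$ of $H-Y$ with $\psi(\Gamma)\cap\beta(S^*)\ne\emptyset$ is $k$-movable over $\psi|_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p_0=a$, $p_{i+1}=p_i+kh(p_i+1)^h$ and $p=p_{h+1}$.

Consider the triples $(Y,\phi,\Gamma)$ in which $Y\subseteq V(H)$, $\phi:Y\to V(G)$, and $\Gamma$ is a component of $H-Y$ that is not $k$-movable over $\phi$. For each triple fix a set of at most $k$ vertices witnessing this, and call it the \emph{blocker} of the triple. For $0\le i\le h$, obtain $S_{i+1}$ from $S_i$ by adding the blockers of all triples with $\phi(Y)\subseteq S_i$. There are at most $h(|S_i|+1)^h$ such triples, so $|S_{i+1}|\le p_{i+1}$ by induction. Let $S^*=S_{h+1}$.

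Given an embedding $\psi$, the sets $\psi^{-1}(S_0),\dots,\psi^{-1}(S_{h+1})$ are $h+2$ nested subsets of $V(H)$. Hence $\psi^{-1}(S_i)=\psi^{-1}(S_{i+1})$ for some $i\le h$. Call this set $Y$; it satisfies (i).

Suppose that a component $\Gamma$ of $H-Y$ is not $k$-movable over $\psi|_Y$, and let $S$ be the blocker of $(Y,\psi|_Y,\Gamma)$. As $\psi(Y)\subseteq S_i$, we have $S\subseteq S_{i+1}$. Since $\Gamma$ avoids $Y=\psi^{-1}(S_{i+1})$, the connected set $\psi(\Gamma)$ avoids $S$. By the choice of the blocker it is not contained in $\beta(S)$, so it is disjoint from $\beta(S)$. Finally $\beta(S^*)\subseteq\beta(S)$, which proves (ii).
\end{proof}

\section{Minimal hereditary classes of unbounded tree-width}\label{Sect:Minimal}

In Sections \ref{Sect:Attach} and \ref{Sect:Extend} we assume that $\CCC$ is a weakly sparse minimal class. The contradiction is reached in Section \ref{Sect:Proof}.

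\subsection{Many small connected sets have few common neighbours}\label{Sect:Attach}

\begin{lemma}\label{lem_KKW}
$\CCC$ is $KKW$-free.
\end{lemma}
\begin{proof}
Otherwise, being weakly sparse, $\CCC$ contains subdivisions of arbitrarily large walls or line graphs of such subdivisions. The graphs in $\CCC$ of maximum degree at most four then form a hereditary class of unbounded tree-width. By minimality this class is all of $\CCC$, contrary to Theorem \ref{thm_cocks}.
\end{proof}

Theorems \ref{thm_order} and \ref{thm_block} therefore apply to $\CCC$. In the next lemma it is essential that $s$ does not depend on $h$. The graphs built in its proof resemble the sails of \cite{Cocks} and the ample constellations of Chudnovsky, Hajebi and Spirkl \cite{CHS}.

\begin{lemma}\label{lem_s}
There are an integer $s\ge1$ and a function $\ell:\mathbb{N}\to\mathbb{N}$ with the following property. Let $h\ge1$, $G\in\CCC$ and $Z\subseteq V(G)$. If $G-Z$ has $\ell(h)$ pairwise disjoint connected sets $\Gamma$, each with $|\Gamma|\le h$ and $Z\subseteq N_G(\Gamma)$, then $|Z|\le s$.
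\end{lemma}
\begin{proof}
Suppose not. Fix a connected graph $H\in\CCC$ with $\tw(H)\ge3$, put $r=|H|$, and take $a$ from Theorem \ref{thm_order} for this $r$. For each $w\ge2$ we will find an $H$-free graph in $\CCC$ of tree-width at least $w-1$, contradicting Observation \ref{obs_min}.

Since the statement fails for $s=aw$, there is an $h$ for which no value of $\ell(h)$ works. So there are $G\in\CCC$, a set $Z$ of more than $aw$ vertices, and $aw+2ahw^2$ disjoint connected sets $\Gamma$ in $G-Z$, each with $|\Gamma|\le h$ and $Z\subseteq N_G(\Gamma)$. Order and colour $G$ as in Theorem \ref{thm_order} and Observation \ref{obs_colour}, and let $Z'\subseteq Z$ consist of $w$ vertices of one colour. Discard every $\Gamma$ that meets $\bigcup_{z\in Z'}W_r(z)$. At least $2ahw^2$ sets remain.

Form an auxiliary graph on the remaining sets, joining two of them if they touch. By Observation \ref{obs_colour}, any $j$ of its vertices span at most $(a-1)hj$ edges. Every non-empty subgraph thus has a vertex of degree less than $2ah$, and the auxiliary graph is $2ah$-colourable. Hence we can choose $w^2$ of the sets, no two of which touch.

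Assign a different chosen set to each pair $\{z,z'\}\subseteq Z'$, and inside it take an induced path from a neighbour of $z$ to a neighbour of $z'$. Let $G'\in\CCC$ be the subgraph of $G$ induced by $Z'$ and these paths. It contains a subdivision of $K_w$ as a subgraph, so $\tw(G')\ge w-1$. Also, $G'-Z'$ is a forest of paths.

Suppose that a path of length at most $r$ in $G'$ joins distinct $z,z'\in Z'$. Its least vertex $x$ lies in $W_r(z)\cap W_r(z')$. None of the remaining sets contains $x$, so $x\in Z'$, and the colouring forces both $x=z$ and $x=z'$. This is impossible. Therefore a connected $r$-vertex subgraph of $G'$ has at most one vertex in $Z'$, and so has tree-width at most two. It follows that $G'$ is $H$-free.
\end{proof}

\subsection{Extending a graph across a small separator}\label{Sect:Extend}

Fix $s$ and $\ell$ as in Lemma \ref{lem_s}. By Theorem \ref{thm_block}, some graph in $\CCC$ has a subgraph $F$ that is a subdivision of $K_{2s+5}$. We fix $F$, including the names of its vertices, and write $T$ for its set of branch vertices. A \emph{host} is a graph in $\CCC$ that has this particular $F$ as a subgraph.

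Any two vertices of $T$ are joined by $2s+4$ internally disjoint paths in $F$. So if $G$ is a host and $Z$ is a set of at most $s$ of its vertices, then the non-empty set $T\setminus Z$ lies in one component of $G-Z$. We denote this component by $\tau_G(Z)$.

\begin{defn}
A vertex $u$ of a host $G$ is \emph{anchored} in $G$ if $u\in Z\cup\tau_G(Z)$ for every $Z\subseteq V(G)$ with $|Z|\le s$.
\end{defn}

The vertices of $T$ are anchored in every host. If a host $H$ is an induced subgraph of a host $G$, then $\tau_H(Z\cap V(H))\subseteq\tau_G(Z)$, so a vertex anchored in $H$ remains anchored in $G$.

\begin{lemma}\label{lem_extend}
For every host $H$ there are a connected set $\Gamma\subseteq V(H)$ and a host $G$ having $H$ as an induced subgraph such that, with $A=N_H(\Gamma)$:
\begin{enumerate}[(i)]
\item $\Gamma\cap V(F)\neq\emptyset$, $\Gamma\cap T=\emptyset$ and $|A|\le s$,
\item every vertex of $A$ is anchored in $G$, and
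\item $\Gamma\subseteq\tau_G(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=|H|$ and $k=s+h\ell(h)$. Take $a$ from Theorem \ref{thm_order} with $r=2h$, and $p=p(a,h,k)$ from Lemma \ref{lem_move}. By Observation \ref{obs_min} there is $w_a\ge1$ such that $H$ embeds in every graph of $\CCC$ of tree-width at least $w_a$. For $j=a,a-1,\dots,1$ let $w_{j-1}=\theta(p,w_j)$, as in Lemma \ref{lem_thin}.

\medskip\noindent\emph{Step 1: Sparsifying a large graph.}
Choose $G_0\in\CCC$ with $\tw(G_0)\ge w_0$, and order and colour it as in Theorem \ref{thm_order} and Observation \ref{obs_colour}, with $r=2h$. All sets $W_h(v)$ and $W_{2h}(v)$ below are taken in $G_0$. For $q\in V(G_0)$ let
\[B_q=\{v\in V(G_0): q\in W_h(v)\}.\]
If $q<q'$ and $B_q$ meets $B_{q'}$, then $q$ and $q'$ are joined by a walk of length at most $2h$ whose least vertex is $q$, so $q\in W_{2h}(q')$. Hence the sets $B_q$, for $q$ of any one colour, are pairwise disjoint.

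We define successive induced subgraphs $G_1,\dots,G_a$ with $\tw(G_j)\ge w_j$. Given $G_{j-1}$, use Theorem \ref{thm_haven} to choose a haven $\beta_j$ of order $w_{j-1}>p$ in it. For each $q\in V(G_{j-1})$ of colour $j$, apply Lemma \ref{lem_move} to $H$, $G_{j-1}$, $\beta_j$ and $S_0=W_h(q)\cap V(G_{j-1})$. Call the resulting set $S^*_q$, and put
\[R_q=\bigl(B_q\cap V(G_{j-1})\bigr)\setminus\beta_j(S^*_q).\]
These sets are pairwise disjoint and $p$-peripheral. Lemma \ref{lem_thin} gives an induced subgraph $G_j$ of $G_{j-1}$ with $\tw(G_j)\ge w_j$ in which each of the sets $R_q\cap V(G_j)$ induces a subcubic graph.

By the choice of $w_a$, the graph $H$ embeds in $G_a$. After renaming the vertices of $G_0$, we may assume that $H$ is an induced subgraph of $G_a$.

\medskip\noindent\emph{Step 2: Locating movable components.}
Among all $Z\subseteq V(H)$ with $|Z|\le s$, choose $Z_0$ so that the least vertex $q$ of $\tau_H(Z_0)$ is as large as possible. Let $D$ be the component containing $q$ of the subgraph of $H$ induced by $\{v\in V(H):v\ge q\}$. Every vertex of $N_H(D)$ precedes $q$, and every path in $H$ has length less than $h$. Therefore
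\begin{equation}\label{eq_D}
\tau_H(Z_0)\subseteq D\subseteq B_q\qquad\text{and}\qquad \{q\}\cup N_H(D)\subseteq W_h(q).
\end{equation}

Let $j$ be the colour of $q$, and write $G=G_{j-1}$ and $\beta=\beta_j$. Let $Y$ be the set that Lemma \ref{lem_move} provides for $S^*_q$ and the inclusion of $H$ in $G$. By \eqref{eq_D},
\[\{q\}\cup N_H(D)\subseteq Y\subseteq S^*_q.\]
Call a component of $H-Y$ \emph{good} if it meets $D\cap\beta(S^*_q)$. A good component is contained in $D\setminus\{q\}$ and is $k$-movable over the inclusion of $Y$ in $V(G)$. We claim that every good component $\Gamma$ satisfies:
\begin{enumerate}[(a)]
\item $|N_H(\Gamma)|\le s$,
\item $\Gamma\cap T=\emptyset$, and
\item $N_H(\Gamma)\subseteq S\cup\beta(S)$ for every $S\subseteq V(G)$ with $|S|\le s$.
\end{enumerate}

Note that $N_H(\Gamma)\subseteq Y$. So if $\psi$ is an embedding of $H$ in $G$ fixing $Y$ pointwise, then $\psi(\Gamma)$ is a connected set of at most $h$ vertices with $N_H(\Gamma)\subseteq N_G(\psi(\Gamma))$. As $k\ge h\ell(h)$, we can find $\ell(h)$ pairwise disjoint sets of this form, each time applying movability with $S$ equal to the union of the sets already found. Lemma \ref{lem_s} now gives (a).

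The set $\Gamma$ is a component of $H-N_H(\Gamma)$. If it met $T$ then, by (a), it would equal $\tau_H(N_H(\Gamma))$. But all its vertices are greater than $q$, contradicting the choice of $Z_0$. This proves (b).

For (c), choose $\psi$ as above with $\psi(\Gamma)\subseteq\beta(S)$. Every vertex of $N_H(\Gamma)$ has a neighbour in $\beta(S)$, and so lies in $S\cup\beta(S)$.

\medskip\noindent\emph{Step 3: The haven points towards $T$.}
Let $T_0=T\setminus Z_0$ and $x\in T_0$. Since $x$ has degree $2s+4$ in $F$, it has four neighbours in $F$ outside $Z_0$. Together with $x$ they lie in $\tau_H(Z_0)$, and hence in $D\subseteq B_q$. These five vertices belong to $G_j$, where $R_q\cap V(G_j)$ induces a subcubic graph, so one of them, say $y$, is not in $R_q$. Thus $y\in\beta(S^*_q)$. In particular $y\notin Y$, and the component $\Gamma_x$ of $H-Y$ containing $y$ is good. By (b), $x\notin\Gamma_x$. So $y\ne x$, and $x\in N_H(\Gamma_x)$.

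It follows that $T_0\subseteq Y$ and, by (c), that $T_0\subseteq S\cup\beta(S)$ whenever $|S|\le s$. As $|T_0|>s$, we obtain
\begin{equation}\label{eq_T}
\beta(S)\cap T_0\ne\emptyset\qquad\text{for every $S\subseteq V(G)$ with $|S|\le s$.}
\end{equation}

\medskip\noindent\emph{Step 4: Choosing the embedding.}
Let $\Gamma=\Gamma_x$ for any $x\in T_0$, and let $A=N_H(\Gamma)$. The set $\Gamma$ meets $V(F)$, so (i) follows from (a) and (b). By movability there is an embedding $\psi$ of $H$ in $G$ that fixes $Y$ pointwise and has $\psi(\Gamma)\subseteq\beta(A)$.

Rename the vertices of $G$, carrying $\beta$ along, so that $\psi$ becomes the inclusion map. Now $G$ is a host, $H$ is an induced subgraph of $G$, and $\Gamma\subseteq\beta(A)$. The vertices of $A\cup T_0\subseteq Y$ keep their names, so (c) and \eqref{eq_T} still hold. By \eqref{eq_T}, $\beta(S)=\tau_G(S)$ whenever $|S|\le s$. Hence (c) gives (ii), and $\Gamma\subseteq\beta(A)$ gives (iii).
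\end{proof}

\subsection{There are exactly two minimal classes}\label{Sect:Proof}

\begin{thm}\label{thm_main}
No weakly sparse hereditary class is minimal. Consequently, the only minimal hereditary classes of unbounded tree-width are the class of complete graphs and the class of complete bipartite graphs.
\end{thm}
\begin{proof}
Suppose that $\CCC$ is a weakly sparse minimal class, and keep the notation of Section \ref{Sect:Extend}. Start with any host $H_1$. For $i\ge1$, apply Lemma \ref{lem_extend} to $H_i$ to obtain a set $\Gamma_i$, its neighbourhood $A_i=N_{H_i}(\Gamma_i)$, and a host $H_{i+1}$. Let $M$ be the countable graph $\bigcup_i H_i$, and let $\Lambda$ be the set of vertices that are anchored in some $H_i$, and hence in all later ones. Then $T\subseteq\Lambda$, and $A_i\subseteq\Lambda$ for all $i$ by Lemma \ref{lem_extend}(ii).

By Lemma \ref{lem_extend}(i), $|A_i|\le s$ and $\Gamma_i$ is a component of $H_i-A_i$ disjoint from $T$. Thus
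\begin{equation}\label{eq_anchor}
\text{no vertex of $\Gamma_i$ is anchored in $H_i$.}
\end{equation}
Each $\Gamma_i$ meets the finite set $V(F)$, so there is a vertex $v$ for which $I=\{i:v\in\Gamma_i\}$ is infinite. By \eqref{eq_anchor}, $v\notin\Lambda$. Let $K$ be the component of $M-\Lambda$ containing $v$.

We claim that each $u\in N_M(K)$ belongs to $A_i$ for all sufficiently large $i\in I$. Indeed $u\in\Lambda$, and $M$ has a path $P$ from $v$ to $u$ whose only vertex in $\Lambda$ is $u$. For all large $i\in I$, the path $P$ lies in $H_i$ and $u$ is anchored in $H_i$. Then $P$ starts in $\Gamma_i$ and, by \eqref{eq_anchor}, ends outside it. So $P$ meets $A_i$. Since $A_i\subseteq\Lambda$, we have $u\in A_i$, as claimed.

Every finite subset of $N_M(K)$ is therefore contained in some $A_i$ with $i\in I$. Hence $|N_M(K)|\le s$, and we may fix $i\in I$ with $N_M(K)\subseteq A_i$. By Lemma \ref{lem_extend}(iii), there is a path from $v$ to $T$ in $H_{i+1}-A_i$. This path starts in $K$ and avoids $N_M(K)$, so it stays in $K$. But $T\subseteq\Lambda$ is disjoint from $K$. This contradiction proves the first assertion.

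Now let $\CCC$ be any minimal class. It is not weakly sparse, so by Ramsey's theorem it contains all complete graphs or all complete bipartite graphs. By minimality it equals one of these two classes. Both are minimal, because a proper hereditary subclass of the first has bounded order, and in a proper hereditary subclass of the second the smaller side has bounded size.
\end{proof}

Applying Theorem \ref{thm_cw} to a class and to each of its hereditary subclasses, we obtain:

\begin{cor}\label{cor_cw}
No minimal hereditary class of unbounded clique-width is weakly sparse.
\end{cor}

In \cite{ABBT}, a family of graphs is called \emph{essential} if there is a hereditary class of unbounded tree-width in which all its members are unavoidable.

\begin{cor}\label{cor_essential}
A family of graphs is essential if and only if it has bounded tree-width, consists of complete graphs, or consists of complete bipartite graphs.
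\end{cor}
\begin{proof}
These families are essential by Theorem \ref{thm_essential} and Observation \ref{obs_min}. Conversely, suppose that a family of unbounded tree-width is essential, as witnessed by $\CCC$. The induced subgraphs of its members form a hereditary class $\DDD\subseteq\CCC$. Every graph in $\DDD$ is unavoidable in $\CCC$, and hence in $\DDD$. So $\DDD$ is minimal, and Theorem \ref{thm_main} applies.
\end{proof}

\section{Small subgraphs of graphs of large tree-width}\label{Sect:Local}

\subsection{All small subgraphs can be given bounded tree-width}

Theorem \ref{thm_main} lets us forbid one more graph and keep the tree-width unbounded. To forbid many graphs at once, we apply it to the intersection of a descending chain of classes.

\begin{thm}\label{thm_local}
For every weakly sparse hereditary class $\CCC$ of unbounded tree-width there is a constant $c$ such that, for every $r$, some graph in $\CCC$ has tree-width at least $r$ while all its subgraphs on at most $r$ vertices have tree-width at most $c$.
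\end{thm}
\begin{proof}
List all graphs, up to isomorphism, as $H_1,H_2,\dots$, and let $\CCC_0=\CCC$. For $i\ge1$, let $\CCC_i=\CCC_{i-1}\cap\Free(H_i)$ if this class has unbounded tree-width, and let $\CCC_i=\CCC_{i-1}$ otherwise. Every $\CCC_i$ has unbounded tree-width. Put $\DDD=\bigcap_i\CCC_i$.

If $H_i\in\DDD$ then $H_i$ was not forbidden at step $i$. So it is unavoidable in $\CCC_{i-1}$, and hence in $\DDD$. If $\DDD$ had unbounded tree-width it would thus be minimal, contrary to Theorem \ref{thm_main}. Let $c$ bound the tree-width of $\DDD$.

There are finitely many graphs on at most $r$ vertices, so for some $i$ every such graph in $\CCC_i$ belongs to $\DDD$. Any graph in $\CCC_i$ of tree-width at least $r$ is as required.
\end{proof}

\begin{cor}\label{cor_many}
Let $\CCC$ and $c$ be as in Theorem \ref{thm_local}.
\begin{enumerate}[(i)]
\item For every non-decreasing unbounded $f:\mathbb{N}\to\mathbb{N}$, there is a hereditary subclass of $\CCC$ of unbounded tree-width whose graphs all satisfy $\tw(G)\le\max\{c,f(|G|)\}$.
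\item There are $2^{\aleph_0}$ hereditary subclasses of $\CCC$ of unbounded tree-width, any two of which intersect in a class of bounded tree-width.
\end{enumerate}
\end{cor}
\begin{proof}
Fix $f$ as in (i). Define $G_1,G_2,\dots$ in turn as follows. Choose $r_i\ge i$ with $f(r_i)\ge i$ and $r_i\ge|G_j|$ for all $j<i$. Take the graph given by Theorem \ref{thm_local} for $r_i$, and delete vertices until its tree-width is exactly $i$; this is $G_i$. For infinite $I\subseteq\mathbb{N}$, the induced subgraphs of the graphs $G_i$ with $i\in I$ form a hereditary class $\DDD_I$ of unbounded tree-width.

If $G$ is an induced subgraph of $G_i$, then either $|G|\le r_i$ and $\tw(G)\le c$, or $\tw(G)\le i\le f(|G|)$. This proves (i). A graph that embeds in both $G_j$ and $G_i$, where $j<i$, has at most $r_i$ vertices and so has tree-width at most $c$. Hence $\DDD_I\cap\DDD_J$ has bounded tree-width whenever $I\cap J$ is finite. There are $2^{\aleph_0}$ infinite subsets of $\mathbb{N}$ with pairwise finite intersections, which proves (ii).
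\end{proof}

By (ii), there is no countable list of classes of unbounded tree-width such that every hereditary subclass of $\CCC$ of unbounded tree-width contains a class on the list.

\subsection{The constant is not bounded in terms of arboricity}

The following construction is a variant of the layered wheel in \cite{ABBT}. The idea of bounding tree-width by cutting along downward paths comes from \cite{CT} and \cite{ABBT}.

\begin{thm}\label{thm_sharp}
For every $n$ there is a hereditary class of arboricity two and unbounded tree-width in which some graph of tree-width at least $n$ is unavoidable.
\end{thm}
\begin{proof}
Let $H$ be the disjoint union of an edge and the graph obtained by subdividing each edge of $K_{n+1}$ once. Then $\tw(H)\ge n$. Order its vertices $v_1,\dots,v_h$ so that $v_1v_2$ is an edge and each vertex has at most two earlier neighbours.

\medskip\noindent\emph{The class.}
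To each finite word $\sigma$ over $\{0,1,2\}$ we assign a list $L(\sigma)$ of at most $h-1$ of its proper prefixes. The empty word has the empty list, $L(\sigma0)=L(\sigma)$, and $L(\sigma2)$ is empty. The list $L(\sigma1)$ is $L(\sigma)$ followed by $\sigma$ if $|L(\sigma)|<h-1$, and is empty otherwise. By induction:
\begin{enumerate}[(a)]
\item if $L(\sigma)=(\rho_1,\dots,\rho_j)$, then $L(\rho_i)=(\rho_1,\dots,\rho_{i-1})$ for each $i$, and
\item if $\rho\in L(\sigma)$, then $\rho\in L(\pi)$ for every prefix $\pi$ of $\sigma$ longer than $\rho$.
\end{enumerate}
Define an infinite graph $Q$ as follows. Every word is a vertex. If $L(\sigma)=(\rho_1,\dots,\rho_j)$, join $\sigma$ to $\rho_i$ exactly when $v_iv_{j+1}\in E(H)$. In addition, for each pair of lexicographically consecutive words of the same length, add a new \emph{link vertex} adjacent to just those two words. Let $\CCC$ be the class of finite induced subgraphs of $Q$.

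In a graph of $\CCC$, order the words by length and put the link vertices last. Each vertex has at most two earlier neighbours, so the arboricity is at most two. The words of length $i$ and their link vertices form a path. For $i<j$, the paths for lengths $i$ and $j$ are joined by the edge from $0^i$ to $0^i10^{j-i-1}$. So $\CCC$ has arbitrarily large complete minors, and unbounded tree-width.

\medskip\noindent\emph{Thin rays.}
Let $G$ be a finite $H$-free induced subgraph of $Q$, and let $U$ be its set of words. Prefixing every word by $02$ gives an embedding of $Q$ in itself, so we may assume that all words in $U$ begin with $02$. Obtain $J$ from $Q[U]$ by joining any two words of $U$ that have the same length and are lexicographically consecutive among all words of that length. The neighbours in $U$ of a link vertex form a clique of size at most two in $J$, so $\tw(G)\le\max\{2,\tw(J)\}$. We show that $\tw(J)<24h$.

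A \emph{ray} is an infinite sequence of words, each obtained from the previous one by appending a letter. It is \emph{thin} if at most $h$ of its words are in $U$. Every word $\sigma$ starts a thin ray: go first to $\sigma2$, and from then on append $1$ if the current word is in $U$ and $0$ if it is not. If this ray had $h$ words of $U$ after $\sigma$, the list of the $h$-th would consist of the first $h-1$. By (a) these $h$ words would induce $H$ in $G$.

A \emph{window of depth $d$} is a pair of thin rays starting at consecutive words $\sigma,\sigma'$ of length $d$. Its \emph{interior} $I$ consists of the words of $U$, of length at least $d$, that lie strictly between the two words of their own length on the rays. Its \emph{boundary} $X$ consists of the words of $U$ that lie on the rays or in $L(\sigma)\cup L(\sigma')$. Thus $|X|\le4h$.

We have $N_J(I)\subseteq X$. To see this, let $\rho\in I$, so that $\rho$ extends $\sigma$ or $\sigma'$. A neighbour of $\rho$ of length at least $d$ is a prefix of $\rho$, an extension of $\rho$, or consecutive with $\rho$. In each case it lies on or between the rays. A shorter neighbour belongs to $L(\rho)$, and so to $L(\sigma)\cup L(\sigma')$ by (b).

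\medskip\noindent\emph{Bounding the tree-width.}
Suppose that $J$ has a haven $\beta$ of order $24h+1$. Call a window \emph{active} if its boundary and interior satisfy $\beta(X)\subseteq I$. The rays $0,00,000,\dots$ and $1,10,100,\dots$ form a window with interior $U$, which is therefore active.

Consider an active window of depth $d$, with boundary $X$ and interior $I$. At most six words of length $d+1$ lie on or between its rays. Choose a thin ray from each, using the tails of the given rays for the two outer words. This gives at most five windows of depth $d+1$, whose interiors and boundaries cover $I$. Let $S$ be the union of $X$ and their boundaries. Then $|S|\le24h$ and $\beta(S)\subseteq I\setminus S$. So $\beta(S)$ meets the interior $I'$ of one of the new windows, with boundary $X'$, say. Since $\beta(S)\subseteq\beta(X')$ and $N_J(I')\subseteq X'$, we get $\beta(X')\subseteq I'$.

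There are thus active windows of every depth. This is impossible, as $U$ is finite and sufficiently deep windows have empty interior. By Theorem \ref{thm_haven}, $\tw(J)<24h$, and so $H$ is unavoidable in $\CCC$.
\end{proof}

For this class, any constant $c$ satisfying Theorem \ref{thm_local} is at least $n$.

\section{Concluding remarks}\label{Sect:Conclude}

Theorems \ref{thm_essential} and \ref{thm_local} together describe how much large tree-width can force in a weakly sparse hereditary class of unbounded tree-width. Any family of bounded tree-width can be made unavoidable, and no family of unbounded tree-width can.

The proofs of Theorems \ref{thm_main} and \ref{thm_local} both pass to a limit, and they give no value for $c$. Theorem \ref{thm_sharp} rules out a bound in terms of arboricity, or of the size of an excluded complete bipartite subgraph. It would be interesting to find a natural parameter of the class that does control $c$. We also do not know how large the tree-width of a graph in a given class must be, as a function of $r$, before it has an induced subgraph as in Theorem \ref{thm_local}, or even whether one choice of $c$ serves all graphs of large tree-width in the class.

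\end{document}
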